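\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PM}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf Global regularity and optimal convergence to rarefaction for stochastic viscous conservation laws with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
We consider one-dimensional viscous conservation laws with convex flux and nonlinear conservative noise. For $H^1$ perturbations of a rarefaction wave, Dong, Huang and Su obtained the almost sure rate $t^{-1/4+\epsilon}$ provided that the solution does not blow up, and excluded blow-up for small data. We remove both restrictions and find the optimal rates. Every bounded initial datum gives a solution that is Lipschitz in space at all positive times, with all moments finite, whatever the strength of the noise. Bounded $L^p$ perturbations, $1<p<\infty$, decay uniformly like $o(t^{-1/(p+1)})$, and this cannot be improved. In particular the rate for $H^1$ perturbations is $o(t^{-1/3})$. For $p=1$ we prove a law of the iterated logarithm with an explicit constant. The proofs compare the reciprocal slope of the solution with a fast diffusion in which the noise is additive.

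\tableofcontents

\section{Introduction}

Noise in the flux of a viscous conservation law has the same scaling as the viscosity. If the noise is nonlinear, it moves different levels of the solution at different speeds, and so it steepens the profile. It is not clear a priori that viscosity can prevent shocks when the noise or the solution is large. We show that in one dimension it always does, and we determine how fast rarefaction waves are approached.

For a convex flux $f$ and states $u_-<u_+$, the Riemann problem for $u_t+f(u)_x=0$ is solved by the rarefaction wave
\[
u^r(t,x)=\begin{cases}u_-,&x\le tf'(u_-),\\ (f')^{-1}(x/t),&tf'(u_-)<x<tf'(u_+),\\ u_+,&x\ge tf'(u_+).\end{cases}
\]
Its stability under viscosity goes back to Il'in and Oleinik \cite{IO}. For the Burgers equation, the rate $t^{-1/2}$ is due to Hattori and Nishihara \cite{HN}.

Following Dong, Huang and Su \cite{DHS}, we study
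\begin{equation}\label{spde}
du=\partial_x\big(b(u)u_x-f(u)\big)\,dt+\sum_{i=1}^\infty\partial_x\sigma_i(u)\circ dB_i(t),\qquad u(0)=u_0,\quad x\in\R,
\end{equation}
where the $B_i$ are independent Brownian motions and $u_0$ is deterministic. Our hypotheses are the same as theirs:
\begin{enumerate}
\item[(H1)] $b\in C^1$ and $\mu:=\inf b>0$;
\item[(H2)] $f\in C^2$ and $\alpha:=\inf f''>0$;
\item[(H3)] $\sum_i\|\sigma_i'\|^2_{H^2(-N,N)}<\infty$ for every $N$.
\end{enumerate}
Put $\bar u_0(x)=\frac{u_++u_-}2+\frac{u_+-u_-}2\tanh x$. Theorem 1.1 of \cite{DHS} gives $\|u-u^r\|_\infty=O(t^{-1/4+\epsilon})$ almost surely, under the assumption that the perturbation belongs to $L^2_{\rm loc}((0,\infty);H^2)$. Theorem 1.2 there gives this regularity when $u_0-\bar u_0\in H^1$ is small in $L^\infty$, together with
\[
\E\|u-u^r\|_\infty\lesssim t^{-1/4}\ln^{1/2}t,\qquad \E\|u_x-u^r_x\|_{2}\lesssim t^{-1/2}\ln^{1/2}t\qquad(t\to\infty).
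\]

\subsection{Main Results}

Solutions are understood in the sense of Definition \ref{def}. Set
\[
W(t,v)=\sum_i\big(\sigma_i(v)-\sigma_i(0)\big)B_i(t),\qquad V(t,v)=tf'(v)-W_v(t,v),
\]
and define the \emph{random fan}
\[
u^W(t,x)=u_-+\big|\{v\in[u_-,u_+]:V(t,v)<x\}\big|.
\]
It equals $u^r$ when $W=0$. We measure the initial perturbation by
\[
m(\lambda)=\int_\R\big(|u_0-\bar u_0|-\lambda\big)_+dx,\qquad\lambda\ge0 .
\]
Our first result is unconditional stability.

\begin{theorem}\label{thm:decay}
Assume {\rm(H1)--(H3)} and $u_0\in L^\infty(\R)$. There are a deterministic constant $C$ and a random time $\tau$ with all moments finite such that, almost surely, for all $t\ge\tau$ and $\lambda\ge0$,
\begin{equation}\label{main}
u_x(t,\cdot)\le\frac4{\alpha t},\qquad \|u(t)-u^W(t)\|_\infty\le C\Big(\lambda+\sqrt{\frac{1+m(\lambda)}t}\,\Big).
\end{equation}
Moreover, the following hold for every $1\le q<\infty$.
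\begin{enumerate}
\item[\rm(i)] If $u_0-\bar u_0\in L^p(\R)$ with $1<p<\infty$, then
\[
t^{\frac1{p+1}}\|u(t)-u^r(t)\|_\infty\longrightarrow0\quad\text{a.s. and in }L^q(\Omega).
\]
\item[\rm(ii)] If $u_0-\bar u_0\in L^1(\R)$, then $\E\|u(t)-u^r(t)\|_\infty^q\le C_qt^{-q/2}$ and, almost surely,
\[
\limsup_{t\to\infty}\sqrt{\frac t{2\ln\ln t}}\,\|u(t)-u^r(t)\|_\infty=\gamma:=\max_{u_-\le v\le u_+}\frac{\big(\sum_i\sigma_i'(v)^2\big)^{1/2}}{f''(v)} .
\]
If $\gamma>0$, then also $\liminf_{t\to\infty}t^{1/2}\,\E\|u(t)-u^r(t)\|_\infty>0$.
\end{enumerate}
\end{theorem}

The second result says that blow-up never occurs.

\begin{theorem}\label{thm:reg}
Assume {\rm(H1)--(H3)}. For every $u_0\in L^\infty(\R)$, equation \eqref{spde} has a unique global solution. It satisfies $\operatorname{ess\,inf}u_0\le u\le\operatorname{ess\,sup}u_0$ and
\begin{equation}\label{lip}
\E\sup_{t\le s\le t+1}\|u_x(s)\|_\infty^q\le C_q\,(1+t^{-q/2}),\qquad t>0,\quad 1\le q<\infty .
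\end{equation}
If $u_0-\bar u_0\in H^1(\R)$, of any size, then $u-\bar u_0$ has continuous paths in $H^1(\R)$ and belongs to $L^2((0,T)\times\Omega;H^2(\R))$ for every $T$. In this case
\begin{equation}\label{deriv}
\E\|u_x(t)-u^r_x(t)\|_2^2\le C/t,\qquad t>0 .
\end{equation}
\end{theorem}

\begin{remark}
Remark 1.1 of \cite{DHS} suggests that smallness is necessary for global regularity. Theorem \ref{thm:reg} shows that it is not. In \cite{DHS} one subtracts the inviscid solution $\bar u(t)$ with datum $\bar u_0$, rather than $\bar u_0$ itself. The two $H^2$ statements are equivalent when $f\in C^3$. For $f\in C^2$, the function $\bar u(t)$ need not be in $H^2_{\rm loc}$.
\end{remark}

The third result shows that the rate in Theorem \ref{thm:decay}(i) is optimal for every choice of coefficients, even for small smooth data.

\begin{theorem}\label{thm:sharp}
Assume {\rm(H1)--(H3)}. Let $1<p<\infty$, and let $\vartheta(t)>0$ tend to $0$ as $t\to\infty$. There is a smooth $u_0$, with $u_0-\bar u_0$ arbitrarily small in $W^{1,p}(\R)$, such that
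\[
\limsup_{t\to\infty}\frac{t^{\frac1{p+1}}}{\vartheta(t)}\|u(t)-u^r(t)\|_\infty=\infty\quad\text{a.s.}
\]
The same holds with the norm replaced by its expectation.
\end{theorem}

\subsection{Main Difficulties and Strategies}

\subsubsection{Main Difficulties}

\paragraph{Critical Growth of the Gradient.} For $b=1$, $f=0$ and $\sigma(u)=u^2/2$, It\^o's formula gives $\frac d{dt}\E\|u_x\|_2^2=\E\|u_x\|_4^4-2\E\|u_{xx}\|_2^2$. Interpolation absorbs the quartic term only when the oscillation of $u$ is small. For large data one must first show that the oscillation becomes small on short scales. This has to hold at every time, including the exceptional times of the Brownian path.

\paragraph{Logarithmic Losses.} The exponent $1/4$ is that of the heat equation with $L^2$ data, and to improve it one has to use the convexity of $f$ outside the fan. Also, the viscous flux inside the fan is of order $1/t$. Integrating it in time leads to an error of order $\sqrt{\ln t/t}$, which would hide the iterated logarithm.

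\subsubsection{Strategies}
\begin{enumerate}
\item \textbf{The reciprocal slope.} We bound $\pm u_x$ by $1/Y(t,u)$, where $Y$ solves $Y_t+(b/Y)_{vv}=G_t$ and the noise enters only through $G$. It then suffices to keep $Y$ away from zero.
\item \textbf{A pigeonhole argument over scales.} Divide the range of $u$ into finitely many cells. At all but boundedly many dyadic scales $r$, no cell has $Y(T)$-mass comparable to $r$. If the noise is of order $r$ at such a scale, the time integral of $b/Y$ is small, and this forces $Y(T)\ge r$. So a bounded number of scales with moderate noise is enough.
\item \textbf{Comparison with the random fan.} The same equation yields Oleinik's one-sided bound at large times. A barrier for the \emph{increments} of the integrated viscous flux removes the logarithm. The rates then follow from $L^1$ contraction.
\end{enumerate}

\subsection{Related Literature}

The closest work is \cite{DHS}, although our proofs use none of its results. The same authors obtained the rate $t^{-1/4+\epsilon}$ for the Burgers equation with linear transport noise in \cite{DHS0}. Theorem \ref{thm:decay} improves this rate as well. Entropy and kinetic solutions with nonlinear conservative noise are constructed in \cite{LPS,FG,DG}.

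For quadratic noise, Gassiat and Gess \cite{GG} bound the reciprocal of the Lipschitz constant from below by reflected processes. For the heat operator these are reflected Brownian motions, so the bound is finite at each fixed time but not at all times. Our $Y$ can be viewed as a version of their process that depends on the level $v$. Agresti, Sauerbrey and Veraar \cite{ASV} prove H\"older regularity in every dimension for smooth \emph{linear} transport noise. They mention moment bounds and nonlinear transport noise among the open problems. Theorem \ref{thm:reg} addresses both, but only in one dimension and for spatially homogeneous noise.

Several of our tools are classical. The exponent $1/(p+1)$ is known for inviscid convex laws near a constant state \cite[Section 11.5]{Da}, and it is standard to combine Oleinik's inequality with an integral bound. Bounding a slope by that of a steeper solution goes back to Kolmogorov, Petrovskii and Piskunov and to Kru\v zkov; see \cite{AC} for a modern form. Inverses of monotone solutions are used for rank-based diffusions \cite{JR}, whose limit with common noise is an equation of type \eqref{spde} \cite{SY}. Lemma \ref{lem:eps} is an energy argument in the style of De Giorgi and Moser, and Lemma \ref{lem:gap} was suggested by Caffarelli's strict convexity theorem \cite{Ca}. The changes of variables in Section \ref{sec:ex} come from \cite{LS,LPS}.

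\subsection{Organization of the Paper}
\begin{itemize}
\item \emph{Section 2} proves deterministic estimates for smooth driving paths.
\item \emph{Section 3} proves uniqueness.
\item \emph{Section 4} constructs the solution and establishes its regularity.
\item \emph{Section 5} proves Theorems \ref{thm:decay} and \ref{thm:sharp}.
\item \emph{The Appendix} proves the derivative decay \eqref{deriv}.
\end{itemize}

\section{A Priori Estimates}\label{sec:ap}

\subsection{Set Up and the Reciprocal Slope}

Write $|\sigma'|^2=\sum_i\sigma_i'^2$, $\cA(v)=\int_0^v(b+\frac12|\sigma'|^2)$ and $\varrho(x)=1/\cosh x$. As in \cite{DHS}, we use the It\^o form of \eqref{spde}.

\begin{dfn}\label{def}
A solution of \eqref{spde} is an adapted process $u$ with continuous paths in $L^2_{\rm loc}(\R)$ and $u(0)=u_0$, with the following properties. For each $T$, it is essentially bounded on $\Omega\times[0,T]\times\R$ and $\E\int_0^T\!\int u_x^2\varrho<\infty$. For each $\varphi\in C_c^\infty(\R)$,
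\begin{equation}\label{weak}
d\langle u,\varphi\rangle=\big(\langle\cA(u),\varphi''\rangle+\langle f(u),\varphi'\rangle\big)dt-\sum_i\langle\sigma_i(u),\varphi'\rangle\,dB_i .
\end{equation}
\end{dfn}

The hypotheses and the theorems are invariant under increasing affine changes of $u$. We therefore assume that $u_0$ and $u_\pm$ take values in $[\frac25,\frac35]$, and that $\sigma_i(0)=0$. Let $M\ge1$ bound $b,|b'|,|f|,|f'|,f''$ on $[-1,2]$. We equip $\cH=H^3(0,1)$ with the equivalent norm
\[
\|h\|_\cH=\|h\|_\infty+\|h'\|_\infty+\|h''\|_\infty+\|h'''\|_2 .
\]
By (H3), $W$ is a Wiener process in $\cH$. For an interval $I$, let $\osc_IW=\sup_{s,t\in I}\|W(t)-W(s)\|_\cH$.

\emph{In the rest of this section $b$, $f$ and $W$ are smooth and deterministic}, $W(0)=0$, and $b,f$ satisfy on $[0,1]$ the above bounds with $\mu,\alpha,M$. We consider
\begin{equation}\label{smooth}
u_t=\partial_x\big(b(u)u_x-f(u)+W_t(t,u)\big)
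\end{equation}
with smooth data that have bounded derivatives and take values in $[\frac15,\frac45]$. By the classical theory \cite[Chapter V]{LSU}, there is a unique global solution, and its derivatives are bounded on bounded time intervals. It obeys the maximum principle, and $\int(u-z)_+dx$ is nonincreasing for any two solutions $u,z$. Unless stated otherwise, the constants in our estimates depend only on $\mu,\alpha,M,u_\pm$. In particular they do not depend on $W_t$.

Let $G$ be smooth with $G(0)=0$. A \emph{profile driven by $G$ with boundary value $\varepsilon$} is a positive $Y\in C^{1,2}([0,T]\times[0,1])$ such that
\begin{equation}\label{Y}
Y_t+Q_{vv}=G_t,\qquad Q:=b(v)/Y,
\end{equation}
and $Q=\varepsilon$ at $v=0,1$. For $r>0$, the rescaling
\begin{equation}\label{scale}
Y\mapsto r^{-1}Y(t_0+r^2t,v),\qquad G\mapsto r^{-1}\big(G(t_0+r^2t,v)-G(t_0,v)\big)
\end{equation}
preserves \eqref{Y} and multiplies $Q$ by $r$.

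\begin{Lemma}[Slope comparison]\label{lem:slope}
Fix a sign. Suppose that $\pm u_0'\le1/y_0$ with $y_0>0$, and that $G_t\le\pm(f''-W_{tvv})$. For every $T>0$ and $0<\varepsilon<\mu/y_0$ there is a profile driven by $G$ with boundary value $\varepsilon$ such that $Y(0)\ge y_0$ and
\[
\pm u_x(t,x)\le 1/Y(t,u(t,x))\quad\text{on }[0,T]\times\R .
\]
\end{Lemma}

\begin{proof}
Equation \eqref{Y} reads $Q_t=b^{-1}Q^2(Q_{vv}-G_t)$. Choose a smooth initial value $0<Q(0)\le b/y_0$, with equality on $[\frac15,\frac45]$, such that $Q(0)=\varepsilon$ and $Q_{vv}(0)=G_t(0)$ at $v=0,1$. A large multiple of $2-v^2$ is a supersolution, and a small multiple of $1/(1+t)$ is a subsolution. Thus the Dirichlet problem is uniformly parabolic and has a classical solution on $[0,T]$ \cite[Chapter VI]{LSU}.

Reflecting $x$ changes the signs of $f$ and $W$. The following argument does not use convexity, so it is enough to treat the upper sign. The function $S=b(u)u_x$ solves $S_t+V_t(t,u)S_x-(bS_x)_x=-V_{tv}S^2/b$. Hence $\Sigma=S-Q(t,u)$ satisfies
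\[
\Sigma_t+V_t\Sigma_x-(b\Sigma_x)_x=\frac{Q_{vv}-V_{tv}}bS^2-Q_t\le\frac{(Q_{vv}-G_t)(S+Q)}b\,\Sigma .
\]
The coefficients are bounded and $\Sigma(0)\le0$. The maximum principle gives $\Sigma\le0$.
\end{proof}

The \emph{integrated flux} $F(t,v)=\int_0^tQ(s,v)\,ds$ satisfies
\begin{equation}\label{F}
Y(t)=Y(0)+G(t)-F_{vv}(t),\qquad F_t\,\big(Y(0)+G-F_{vv}\big)=b .
\end{equation}

\begin{Lemma}\label{lem:F}
Let $Y>0$ solve \eqref{Y} on $[0,T]\times(v_1,v_2)$. Let $F$ and $\bar F$ be continuous on $[0,T]\times[v_1,v_2]$ and of class $C^{1,2}$ on $(0,T]\times(v_1,v_2)$. Suppose that on the latter set
\[
\bar F_t>0,\qquad\bar F_t\,\big(Y(0)+G-\bar F_{vv}\big)>M .
\]
If $F\le\bar F$ at $t=0$ and at $v=v_1,v_2$, then $F\le\bar F$ everywhere.
\end{Lemma}

\begin{proof}
At a positive maximum of $F-\bar F$ we would have $F_t\ge\bar F_t$ and $F_{vv}\le\bar F_{vv}$. Then \eqref{F} would give $b>M$.
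\end{proof}

\subsection{Gradient Estimates}

We first show that a lower bound for $Y$ persists for some time, and that a small integrated flux creates such a bound.

\begin{Lemma}\label{lem:eps}
There is $\theta=\theta(\mu,M)\in(0,1)$ with the following property. Let $y>0$ and $0<h\le\theta y^2$. Let $Y>0$ and $g$ be of class $C^{1,2}$ on $[s,s+h]\times[0,1]$, put $Q=b/Y$, and assume that
\[
Y_t+Q_{vv}\ge g_t,\quad-\tfrac y4\le g\le3y,\quad\|g_v(t)\|_2\le y,\quad Y\ge6y\ \text{ at }v=0,1 .
\]
\begin{enumerate}
\item[\rm(i)] If $Y-g\ge y$ at time $s$, then $Y-g>y/2$ on $[s,s+h]\times[0,1]$.
\item[\rm(ii)] If $\int_s^{s+h}\!\int_0^1Q\le\theta h^{3/2}y^{-2}$, then $Y(s+h,\cdot)\ge y/4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By scaling, take $y=1$ and $s=0$. Put $Z=Y-g$. Then $Z>-3$, and $Z\ge3$ at $v=0,1$. Where $\frac12\le Z\le2$ we have $\frac14\le Y\le5$, and hence
\[
Z_vQ_v=-\frac b{Y^2}Z_v(Z_v+g_v)+\frac{b'}YZ_v\le-cZ_v^2+C(1+g_v^2).
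\]
Let $\Phi$ be convex, nonincreasing and $C^{1,1}$ on the range of $Z$, with $\Phi=0$ on $[2,\infty)$ and $\Phi''$ supported in $[\frac12,2]$. Since $Z_t\ge-Q_{vv}$, integration by parts gives
\begin{equation}\label{energy}
\frac d{dt}\int\Phi(Z)+c\int\Phi''(Z)Z_v^2\le C\|\Phi''(Z)\|_\infty .
\end{equation}

(i) For $z>\frac12$ take $\Phi''(z)=(z-\frac12)^{-6}\one_{z<1}$, and put $\Theta(z)=((z-\frac12)^{-2}-4)_+$. Then $\Theta'^2=4\Phi''$ and $\Phi''\le(\Theta+4)^3$. Comparing second derivatives shows that $\Theta^2\le20\Phi$. As long as $Z>\frac12$, the function $\Theta(Z)$ vanishes at $v=0,1$, so
\[
\|\Theta(Z)\|_\infty^3\le C\|\Theta(Z)\|_2^{3/2}\|\partial_v\Theta(Z)\|_2^{3/2}.
\]
By \eqref{energy} and Young's inequality, $E=\int\Phi(Z)$ satisfies $E'\le C(1+E^3)$, and $E(0)=0$. Thus $E\le1$ if $\theta$ is small. If $\min Z$ reached $\frac12$ at a first time $t_1\le h$, Fatou's lemma would give $E(t_1)\le1$. But $Z(t_1)$ is Lipschitz, so $\int\Theta(Z(t_1))^2=\infty$. This contradiction proves (i).

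(ii) Put $\eta=\int_0^h\!\int_0^1Q\le\theta h^{3/2}$ and take $\Phi''=\one_{(1,2)}$. Then $\Phi(Z)\le5\cdot\one_{Z<2}\le CQ$. Integrate \eqref{energy} from a time in $[0,h/2]$ at which $\int Q\le2\eta/h$. This gives
\[
\int_{h/2}^h\!\int\one_{1<Z<2}\,Z_v^2\le C(\eta/h+h).
\]
If $\min Z(t)\le1$ for all $t\in[h/2,h]$, then by the Cauchy--Schwarz inequality
\[
\frac h2\le\int_{h/2}^h\!\int\one_{1<Z<2}|Z_v|\le C\eta^{1/2}(\eta/h+h)^{1/2}\le C\theta^{1/2}h .
\]
This is false for small $\theta$. So at some time $Z>1$ on $[0,1]$. From that time on (i) applies, and gives $Y(h)>\frac12+g(h)\ge\frac14$.
\end{proof}

The next lemma produces a small integrated flux without any smallness of $G$. For $\delta^{-1}\in\mathbb N$, we call the intervals $[k\delta,(k+1)\delta]\subset[0,1]$ \emph{cells}.

\begin{Lemma}\label{lem:gap}
For each $K\ge1$ there are $C_K,\delta_K>0$ such that the following holds for $\delta\le\delta_K$. Let $Y$ be a profile on $[0,1]\times[0,1]$ with $|G|\le K$ and boundary value at most $\delta$. Suppose that every cell $I$ is either \emph{light}, meaning $\int_IY(1)\le\delta$, or \emph{heavy}, meaning $\int_IY(1)\ge\delta^{-2}$. Then
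\[
d(v):=F(1,v)\le C_K\sqrt\delta,\qquad0\le v\le1 .
\]
\end{Lemma}

\begin{proof}
In this proof constants may depend on $K$.

\textbf{Step 1. A barrier.} Let $\delta\le\beta\le1$ and $\Lambda=K+2M/\beta$. Let $\pi$ be a probability measure on $[0,1]$ which is either a Dirac mass at an endpoint or has a continuous density at most $Y(0)/(2\Lambda)$. Set
\[
\bar F(t,v)=\beta t+\Lambda\int\big(|v-v'|-\tfrac12|v-v'|^2\big)\,\pi(dv')\ \ge\ \beta t .
\]
In $(0,1)$ we have $\bar F_{vv}=\Lambda(2\pi-1)$, so $Y(0)+G-\bar F_{vv}\ge2M/\beta$. Lemma \ref{lem:F} gives
\begin{equation}\label{bar}
d(v)\le\beta+\Lambda\int|v-v'|\,\pi(dv').
\end{equation}
With a Dirac mass and $\beta=1$ we get $d\le C$. With a Dirac mass and $\beta=\sqrt\delta$ we get $d\le C\sqrt\delta$ on the first and last cells.

\textbf{Step 2. Heavy cells.} Let $I$ be any other heavy cell. Choose a smooth $0\le\zeta\le1$, equal to $1$ on $I$ and supported in the open $\delta$-neighbourhood of $I$, with $\int|\zeta''|\le C/\delta$. Take $\beta=\sqrt\delta$. By \eqref{F}, for small $\delta$,
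\[
\int\zeta Y(0)=\int\zeta Y(1)+\int\zeta''d-\int\zeta G(1)\ge\delta^{-2}-C\delta^{-1}\ge2\Lambda .
\]
So we may take $\pi$ proportional to $\zeta Y(0)\,dv$ in \eqref{bar}. This gives $d\le C\sqrt\delta$ on $I$.

\textbf{Step 3. Runs of light cells are short.} Let $[a,a+\ell]$ be a maximal interval made of light cells. Then $\int_a^{a+\ell}Y(1)\le1$, and $d\le C\sqrt\delta$ at both endpoints by Steps 1 and 2. For $0\le t\le1$, the function $D=F(1)-F(t)$ satisfies
\[
0\le D\le d,\qquad D_{vv}\ge Y(t)-Y(1)-2K .
\]
Let $\Gamma$ be the Dirichlet Green function of $-\partial_v^2$ on $[a,a+\ell]$. Since $0\le\Gamma(v,v')\le v-a$, Green's formula yields
\begin{equation}\label{green}
D(v)+\int_a^{a+\ell}\Gamma(v,v')Y(t,v')\,dv'\le C(\sqrt\delta+v-a),\qquad a\le v\le a+\ell .
\end{equation}
At $t=0$ this gives $d(v)\le C(\sqrt\delta+v-a)$. It remains to prove that $\ell\le C\sqrt\delta$.

Suppose that $\ell>2\sqrt\delta$, and take $v=a+\sqrt\delta$. For $v\le v'\le a+\ell/2$ we have $\Gamma(v,v')\ge\sqrt\delta/2$. Since $YQ\ge\mu$, the Cauchy--Schwarz inequality gives, for the same $v'$,
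\[
\int_0^1Y(t,v')\,dt\ge\frac\mu{d(v')}\ge\frac c{v'-a}.
\]
Integrating \eqref{green} in $t$, we obtain $c\sqrt\delta\,\ln\frac\ell{2\sqrt\delta}\le C\sqrt\delta$. Hence $\ell\le C\sqrt\delta$.
\end{proof}

\begin{prp}[Pathwise gradient bound]\label{prp:grad}
Let $u$ solve \eqref{smooth}.
\begin{enumerate}
\item[\rm(i)] For every $K\ge1$ there is $N=N(K,\mu,M)$ with the following property. Let $0<r_0\le1\wedge\sqrt T$ and $r_j=2^{-j}r_0$. If $\osc_{[T-r_j^2,T]}W\le Kr_j$ for at least $N$ indices $j\in\{1,\dots,l\}$, then $\|u_x(T)\|_\infty\le1/r_l$.
\item[\rm(ii)] For every $L_0\ge1$ there is $c(L_0)>0$ such that, if $|u_0'|\le L_0$ and $t+\|W(t)\|_\cH\le2c(L_0)$ on $[0,T]$, then $|u_x|\le4L_0$ on $[0,T]\times\R$.
\end{enumerate}
\end{prp}

\begin{proof}
For each sign, apply Lemma \ref{lem:slope} with $G=-Mt\mp W_{vv}$ and a sufficiently small boundary value. Part (ii) follows from Lemma \ref{lem:eps}(i) with $g=G$ and $y=y_0=1/L_0$.

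For (i), put $K'=K+M$ and $y=\max(4K',\theta^{-1/2})$. Fix $\delta\le\delta_{K'}$ with $C_{K'}\sqrt\delta\le\theta y^{-2}$. For a given cell $I$, the inequalities
\[
\delta r_j<\int_IY(T)<\delta^{-2}r_j
\]
hold for at most $1+3\log_2\delta^{-1}$ indices $j$. Choose $N>\delta^{-1}(1+3\log_2\delta^{-1})$. Then for one of the $N$ given indices they hold for no cell.

Rescale by \eqref{scale} with this $r=r_j$ and $t_0=T-r^2$. After rescaling, $|G|\le K'$ and $\|G_v\|_2\le K'$ for $0\le t\le1$, and every cell is light or heavy. Lemma \ref{lem:gap} gives $\int_0^1\!\int_0^1Q\le\theta y^{-2}$. Lemma \ref{lem:eps}(ii) then gives $Y(1)\ge y/4\ge1$. In the original variables this says $Y(T)\ge r_j\ge r_l$.
\end{proof}

\subsection{Decay Estimates}

In this subsection we fix $t$ and assume that, for some $\Xi\ge1$ and a large constant $C_0$,
\begin{equation}\label{late}
\|W(s)\|_\cH\le\Xi(1+s)^{3/5}\quad(0\le s\le t),\qquad t\ge C_0\,\Xi^{20}.
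\end{equation}
Take $R=C\,\Xi^{5/2}$. By Young's inequality and the choice of $C_0$, for $0\le s\le t$,
\begin{equation}\label{R}
\|W(s)\|_\cH\le\min\Big(\frac{\alpha s}2+R,\ \frac{t^{2/3}}{100}\Big),\qquad1\le R\le t^{1/8},\qquad\frac{\alpha t}2\le V_v(t,\cdot)\le2Mt .
\end{equation}

\begin{prp}[One-sided bound]\label{prp:ol}
Under \eqref{late}, every solution of \eqref{smooth} satisfies $u_x(t,\cdot)\le4/(\alpha t)$.
\end{prp}

\begin{proof}
Apply Lemma \ref{lem:slope} with $G(s)=\alpha s-W_{vv}(s)$ and a boundary value that is small depending on $t$.

\textbf{Step 1. A first lower bound.} For $\bar F=Rv(1-v)+C\ln(1+s)$ we have $G-\bar F_{vv}\ge\alpha s/2+1$. So Lemma \ref{lem:F} gives $F\le R+C\ln(1+t)$. For $s\in[t/2,t]$, apply Lemma \ref{lem:eps}(ii) on $[0,s]$ with $g=-W_{vv}$ and $y=t^{2/3}$. Its hypotheses hold because $s^{3/2}y^{-2}\ge ct^{1/6}$ and $R\le t^{1/8}$. Thus
\[
Y(s)\ge\tfrac14t^{2/3},\qquad t/2\le s\le t .
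\]

\textbf{Step 2. Doubling.} Suppose that $Y(s)\ge y\ge\frac18t^{2/3}$ and $s+h\le t$, where $h=2y/\alpha$. Lemma \ref{lem:eps}(i) applies with $g=G-G(s)$. It gives
\[
Y(s+h)\ge y/2+\alpha h-y/4\ge2y .
\]
Choose $n$ so that $y_*=2^{-n}\alpha t/4$ lies in $[\frac18t^{2/3},\frac14t^{2/3}]$. By induction, $Y\ge2^jy_*$ at time $t/2+2^{j+1}y_*/\alpha$ for $0\le j\le n$. For $j=n$ this is $Y(t)\ge\alpha t/4$.
\end{proof}

\begin{Lemma}\label{lem:mono}
For $|\lambda|\le\frac15$, let $w_\lambda$ solve \eqref{smooth} with datum $\bar u_0+\lambda$. Let $u^W_\lambda$ be defined like $u^W$, with end states $u_\pm+\lambda$. Under \eqref{late},
\[
\|w_\lambda(t)-u_\lambda^W(t)\|_\infty\le Ct^{-1/2},\qquad\|w_\lambda(t)-u^W_\lambda(t)\|_1\le Ct^{1/2}.
\]
\end{Lemma}

\begin{proof}
Write $w=w_\lambda$ and $J=(u_-+\lambda,u_++\lambda)$. By the maximum principle, $w_x$ is positive and bounded by a multiple of $\varrho$ on $[0,t]\times\R$, and its integral is conserved. So $w(s,\cdot)$ has a smooth inverse $X(s,\cdot):J\to\R$. Put $Y=X_v$. Then $Q=b/Y$ extends continuously by $0$ to the endpoints of $J$, and \eqref{smooth} becomes $X_s=V_s-Q_v$. Hence $Y$ solves \eqref{Y} with $G=V_v\ge\alpha s/2-R$, and
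\begin{equation}\label{X}
X(t)-V(t)=X(0)-F_v(t).
\end{equation}

\textbf{Step 1. Increments of $F$.} Fix $v'\in J$. On each side of $v'$ consider
\[
\bar F(s,v)=F(s,v')+(C_1s^{1/4}+4R)\,|v-v'|^{1/2}.
\]
Since $F_s(s,v')>0$, we find, with $z=s^{1/2}|v-v'|$,
\[
\bar F_s\,\big(Y(0)+G-\bar F_{vv}\big)\ge\frac{\alpha C_1}8z^{1/2}+\frac{C_1^2}{16}z^{-1}>M
\]
for a large constant $C_1$. Lemma \ref{lem:F} gives $F\le\bar F$. Put $h=t^{-1/2}$. As $v'$ is arbitrary and $R\le t^{1/4}$, we get $|F(t,v)-F(t,v')|\le C$ whenever $|v-v'|\le h$. Also $\int_J|X(0)|\le C$. So \eqref{X} yields
\begin{equation}\label{mean}
\Big|\int_I\big(X(t)-V(t)\big)dv\Big|\le C\quad\text{for every interval $I\subset J$ with }|I|\le h .
\end{equation}

\textbf{Step 2. The uniform bound.} Let $a=w(t,x)$ and $a'=u^W_\lambda(t,x)$. If $a>a'+h$, then on $[a-h,a]$ we have $X\le x$ and $V\ge x+\frac{\alpha t}2(a-h-a')$. So \eqref{mean} gives $a-a'\le Ch$. The case $a<a'-h$ is symmetric.

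\textbf{Step 3. The integral bound.} The $L^1$ distance in the lemma equals $\int_J|X-V|\,dv$. Divide $J$ into $O(\sqrt t)$ intervals, at least two, with lengths in $[h/2,h]$. The function $X$ is increasing, and $V$ varies by at most $C\sqrt t$ over two adjacent intervals. Applying \eqref{mean} to a neighbour, we see that on each interval $I$ either $X-V\le C\sqrt t$ or $X-V\ge-C\sqrt t$. Together with \eqref{mean} for $I$, this gives $\int_I|X-V|\le C$. Summing over $I$ completes the proof.
\end{proof}

\begin{prp}\label{prp:key}
Assume \eqref{late}, and let $u$ solve \eqref{smooth} with $\frac25\le u_0\le\frac35$. Then for all $\lambda\ge0$,
\begin{equation}\label{key}
\int_\R\big(|u(t)-u^W(t)|-2\lambda\big)_+dx\le m(\lambda)+C_2\,t^{1/2}\,\one_{\lambda<C_2t^{-1/2}} .
\end{equation}
\end{prp}

\begin{proof}
The left side vanishes if $\lambda>\frac15$. Otherwise, since $V(t)$ is increasing, we have $|u^W_{\pm\lambda}-u^W|\le\lambda$. Therefore
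\[
(u-u^W-2\lambda)_+\le(u-w_\lambda)_++\big(|w_\lambda-u_\lambda^W|-\lambda\big)_+ .
\]
The integral of the first term is at most $\int(u_0-\bar u_0-\lambda)_+$, and Lemma \ref{lem:mono} controls the second. Treat $(u^W-u-2\lambda)_+$ in the same way with $w_{-\lambda}$, and add the two bounds.
\end{proof}

\section{Uniqueness via a Weighted $L^1$ Estimate}

We return to (H1)--(H3) and Brownian $W$. We use It\^o's formula for $\int\beta(w)\varrho\,dx$, where $\beta\in C^2$ has bounded second derivative. It is valid when $dw=\partial_xH\,dt+\sum_ig_i\,dB_i$ and $w,w_x,H,|g|_{\ell^2}$ are square integrable for $d\PM\,dt\,\varrho\,dx$. Such a $w$ has continuous paths in $L^2(\varrho\,dx)$. The same holds without the weight if $\beta(0)=\beta'(0)=0$. See \cite{Kr}.

\begin{Lemma}\label{lem:uni}
Let $u,z$ be solutions. There is $C$, depending only on the coefficients and on a bound for $|u|$ and $|z|$, such that for every $x_0\in\R$,
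\[
\E\int|u(t)-z(t)|\,\varrho(x-x_0)\,dx\le e^{Ct}\int|u(0)-z(0)|\,\varrho(x-x_0)\,dx .
\]
\end{Lemma}

\begin{proof}
By translation, take $x_0=0$. Put $w=u-z$. In It\^o's formula, the quadratic variation and the correction term combine through the identity
\[
|\sigma'(u)u_x-\sigma'(z)z_x|^2-w_x\big(|\sigma'(u)|^2u_x-|\sigma'(z)|^2z_x\big)=|\sigma'(u)-\sigma'(z)|^2u_xz_x .
\]
We obtain
\[
\frac d{dt}\E\int\beta(w)\varrho=\E\int\beta''(w)\,\mathcal T\varrho-\E\int\beta'(w)\big[(\cA(u)-\cA(z))_x-f(u)+f(z)\big]\varrho',
\]
where
\begin{equation}\label{T}
\begin{aligned}
\mathcal T&=-w_x\big(b(u)u_x-b(z)z_x-f(u)+f(z)\big)+\tfrac12|\sigma'(u)-\sigma'(z)|^2u_xz_x\\
&\le-\tfrac\mu2w_x^2+Cw^2(1+u_x^2+z_x^2).
\end{aligned}
\end{equation}
Take $\beta(w)=\sqrt{w^2+\varepsilon^2}$, so that $\beta''(w)w^2\le\varepsilon$. Integrate in time and let $\varepsilon\to0$. The upper limit of the first term is nonpositive. The second tends to the time integral of
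\[
\E\int\Big(|\cA(u)-\cA(z)|\varrho''+\sign(w)\big(f(u)-f(z)\big)\varrho'\Big)\le C\,\E\int|w|\varrho .
\]
Gronwall's inequality completes the proof.
\end{proof}

\begin{remark}
The weight cannot be replaced by a finite cone of dependence, as in the statement of \cite[Theorem 1.3]{DHS}. For $\sigma=0$ that would contradict the strong maximum principle.
\end{remark}

\section{Global Existence and Regularity}\label{sec:ex}

\subsection{Smooth Approximation}

Let $\rho_n$ be standard mollifiers supported in $[-\frac1n,\frac1n]$, and put $b^n=b*\rho_n$ and $f^n=f*\rho_n$. Extend $W$ by zero to $t<0$. Let $W^n$ be obtained by mollifying $W$ in $v$ and in $t$, using only past times. Then $W^n$ is smooth and adapted, $W^n(0)=0$, and almost surely $W^n\to W$ in $C([0,T];\cH)$ for all $T$. Let $u^{n,k}$ solve \eqref{smooth} with $b^n,f^n,W^n$ and datum $u_0*\rho_k$.

\begin{Lemma}\label{lem:mom}
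For $t>0$ let $L_t=\limsup_{n\to\infty}\sup_k\sup_{t\le s\le t+1}\|u^{n,k}_x(s)\|_\infty$. Then $\E L_t^q\le C_q(1+t^{-q/2})$ for all $1\le q<\infty$.
\end{Lemma}

\begin{proof}
Put $h=t\wedge1$. By a dyadic decomposition it suffices to treat $s\in[t,t+h]$; let $L$ denote the corresponding upper limit. We use Proposition \ref{prp:grad}(i) with $r_0=\sqrt h$. By Brownian scaling, we may take $t=h=1$ when estimating the probability of its hypothesis.

Fix $l\ge1$. For $s'\in[1,2]\cap4^{-l}\mathbb Z$, set
\[
\xi_i=2^i\osc_{[s'-4^{-i},\,s'-4^{-i-1}]}W\quad(0\le i<l),\qquad\xi_l=2^l\osc_{[s'-4^{-l},\,s']}W .
\]
These variables are independent, and $\E e^{\xi_i}\le C$ by scaling and Fernique's theorem. Hence, for $K=K(q)$ large and all $l\ge1$,
\begin{equation}\label{union}
\PM\Big(\max_{s'}\sum_i\xi_i>Kl/8\Big)\le(4^l+1)\,C^{l+1}e^{-Kl/8}\le2^{-(q+1)l}.
\end{equation}
Given $s\in[1,2]$, choose $s'$ with $s\le s'<s+4^{-l}$. For $1\le j\le l$ we have $[s-4^{-j},s]\subset[s'-4^{1-j},s']$. Therefore
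\[
\sum_{j=1}^l2^j\osc_{[s-4^{-j},s]}W\le\sum_{j=1}^l\sum_{i\ge j-1}2^{j-i}\xi_i\le4\sum_i\xi_i .
\]
Outside the event in \eqref{union}, for every $s$, at least $l/2$ terms on the left are at most $K$. For large $n$ the same holds for $W^n$ with $K+1$. Thus $\PM(L>2^lh^{-1/2})\le2^{-(q+1)l}$ for $l\ge2N(K+1)$, and $\E L^q\le C_qh^{-q/2}$.
\end{proof}

For small $c>0$ set $\tau_c=\inf\{t:t+\|W(t)\|_\cH\ge c\}$. As $t\to0$, the probability $\PM(\tau_c\le t)$ decays faster than every power of $t$. Splitting according to the dyadic size of $\tau_c$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{Ltau}
\E L_{\tau_c}^q<\infty\qquad\text{for all }q<\infty .
\end{equation}

To prove convergence we use primitives. A solution of \eqref{smooth} has the form $u=U_x$, where
\begin{equation}\label{HJ}
U_t=b(U_x)U_{xx}-f(U_x)+W_t(t,U_x).
\end{equation}

\begin{Lemma}\label{lem:stab}
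Let $U$ solve \eqref{HJ} in the smooth setting of Section \ref{sec:ap}. Let $\tilde U$ solve \eqref{HJ} on $[0,T]$ with arbitrary smooth $\tilde b,\tilde f,\tilde W$, where $\tilde W(0)=0$. Suppose that $\tilde u=\tilde U_x$ takes values in $[0,1]$ and has bounded derivatives, that $|\tilde u_x|\le L$, and that $e:=\sup_{[0,T]}\|W-\tilde W\|_\cH\le1/(2L)$. Then on $[0,T]\times\R$,
\[
|U-\tilde U|\le\|U(0)-\tilde U(0)\|_\infty+3e+T\big(2ML^2e+L\|b-\tilde b\|_\infty+\|f-\tilde f\|_\infty\big),
\]
where the norms of the coefficients are taken over $[0,1]$.
\end{Lemma}

\begin{proof}
Let $\Delta=W-\tilde W$. The map $x\mapsto\hat x=x-\Delta_v(t,\tilde u(t,x))$ is a diffeomorphism of $\R$. Define
\[
\hat U(t,\hat x)=\tilde U(t,x)+\Delta(t,\tilde u)-\tilde u\,\Delta_v(t,\tilde u).
\]
Then $\hat U(0)=\tilde U(0)$ and $\|\hat U-\tilde U\|_\infty\le3e$. Differentiation gives
\[
\hat U_{\hat x}=\tilde u,\qquad\hat U_t=\tilde U_t+\Delta_t(t,\tilde u),\qquad\hat U_{\hat x\hat x}=\frac{\tilde u_x}{1-\Delta_{vv}\tilde u_x}.
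\]
So $\hat U$ solves the same equation as $U$, up to an error bounded by $2ML^2e+L\|b-\tilde b\|_\infty+\|f-\tilde f\|_\infty$. The difference $U-\hat U$ solves a linear parabolic equation with bounded coefficients, no zeroth order term, and this error as its source. The maximum principle gives the claim.
\end{proof}

\subsection{Convergence and Regularity of the Limit}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:reg}}]
Uniqueness follows from Lemma \ref{lem:uni}, and \eqref{deriv} is proved in the Appendix. We prove the other assertions in four steps.

\textbf{Step 1. Convergence.} Let $U_0'=u_0$, and let $U^{n,k}$ be the primitive of $u^{n,k}$ that solves \eqref{HJ} with datum $U_0*\rho_k$. Fix a typical $\omega$. For fixed $k$, Proposition \ref{prp:grad}(ii) and Lemma \ref{lem:mom} bound $u_x^{n,k}$ on $[0,T]\times\R$, uniformly in large $n$. By Lemma \ref{lem:stab}, $(U^{n,k})_n$ is uniformly Cauchy on $[0,T]\times\R$. The same lemma gives $|U^{n,k}-U^{n,n}|\le\frac1k+\frac1n$. So $U^{n,n}$ converges uniformly on $[0,T]\times\R$ to some $U$.

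By interpolation with Lemma \ref{lem:mom}, $u^{n,n}\to u:=U_x$ uniformly on $[t_0,T]\times\R$ for every $t_0>0$. The limit is adapted, lies between the essential bounds of $u_0$, and satisfies \eqref{lip}. It is weakly continuous on $[0,T]$, with $u(0)=u_0$.

\textbf{Step 2. Identification of the limit.} Fix $\varphi\in C^\infty_c$ and $t_0\le s<t\le T$. For a solution of \eqref{smooth}, put
\[
\Delta(r,v)=W_v(r,v)-W_v(t,v),\qquad\mathcal I(r)=\int_\R\int_0^{u(r,x)}\varphi\big(x+\Delta(r,v)\big)\,dv\,dx .
\]
In $\mathcal I'(r)$, the terms containing $W_{rv}$ add up to the integral of $\partial_x\int_0^u\varphi(x+\Delta)W_{rv}\,dv$, which is zero. Thus
\[
\mathcal I'(r)=-\int\big(b(u)u_x-f(u)\big)\,\varphi'\big(x+\Delta(r,u)\big)\big(1+\Delta_v(r,u)u_x\big)\,dx .
\]
Integrate over $[s,t]$, note that $\mathcal I(t)=\langle u(t),\varphi\rangle$, and expand $\mathcal I(s)$ by Taylor's formula. Apply the result to $u^{n,n}$ and let $n\to\infty$. With $\delta W=W(t)-W(s)$, we obtain
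\[
\begin{aligned}
\langle u(t)-u(s),\varphi\rangle={}&-\int_s^t\langle b(u)u_x-f(u),\varphi'\rangle\,dr-\langle\delta W(u(s)),\varphi'\rangle\\
&+\frac12\Big\langle\int_0^{u(s)}(\delta W_v)^2dv,\varphi''\Big\rangle+O\Big((t-s)\osc_{[s,t]}W+\|\delta W\|_\cH^3\Big).
\end{aligned}
\]
The implied constant is almost surely finite and independent of $s,t$.

Sum this identity over deterministic partitions whose mesh tends to zero. The errors tend to zero almost surely. The second terms converge to the It\^o integral in \eqref{weak}. Conditionally on the past at time $s$, the third term has mean $\frac{t-s}2\langle\int_0^{u(s)}|\sigma'|^2,\varphi''\rangle$ and variance $O((t-s)^2)$. Its sums therefore converge to the It\^o correction. Hence \eqref{weak} holds on $[t_0,T]$, and by weak continuity on $[0,T]$.

\textbf{Step 3. The energy estimate.} Put $\chi=u-\bar u_0$ and $\varrho_\varepsilon(x)=\varrho(\varepsilon x)$ with $0<\varepsilon\le1$. For $0<s<t$, It\^o's formula and Young's inequality give
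\[
\E\int\chi(t)^2\varrho_\varepsilon+\mu\,\E\int_s^t\!\int u_x^2\varrho_\varepsilon\le\E\int\chi(s)^2\varrho_\varepsilon+C\int_s^t\Big(1+\E\int\chi^2\varrho_\varepsilon\Big).
\]
Since $\chi$ is bounded, $\E\int_0^T\!\int u_x^2\varrho_\varepsilon<\infty$. Thus $u$ is continuous in $L^2_{\rm loc}$ up to $t=0$, and it is a solution.

Now let $\chi(0)\in L^2$. Take $s=0$, apply Gronwall's inequality and let $\varepsilon\to0$. This gives $\chi\in L^2((0,T)\times\Omega;H^1)$, so we may use It\^o's formula without the weight. For $h=f$ or $h=\sigma_i$ we have
\[
\int\chi\,\partial_xh(u)\,dx=\int h(u)\,\bar u_0'\,dx-\int_{u_-}^{u_+}h\,dv ,
\]
which is at most $2\sup_{[0,1]}|h|$ in absolute value. Hence $\mu\int_0^t\|u_x\|_2^2\le\|\chi(0)\|_2^2+Ct+\mathcal M_t$, where $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_t\le Ct$. In particular,
\begin{equation}\label{diss}
\E\Big(\int_0^T\|u_x\|_2^2\,dt\Big)^2\le C\big(1+\|\chi(0)\|_2^2+T\big)^2 .
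\end{equation}

\textbf{Step 4. $H^2$ regularity.} Let $u_0-\bar u_0\in H^1$. As above, $u^k=\lim_nu^{n,k}$ is the solution with datum $u_0*\rho_k$. Proposition \ref{prp:grad}(ii), Lemma \ref{lem:mom}, \eqref{Ltau} and \eqref{diss} show that $\E\int_0^T\|u^k_x\|_4^4<\infty$ for each $k$. Use \eqref{T} for $u^k(\cdot+h)$ and $u^k$, with $\beta(w)=w^2$ and no weight. Divide by $h^2$, apply H\"older's inequality and let $h\to0$. For $t\le T$ this gives
\begin{equation}\label{H2}
\E\|u^k_x(t)\|_2^2+\mu\,\E\int_0^t\|u^k_{xx}\|_2^2\le\|u_0'\|_2^2+C\,\E\int_0^t\big(\|u^k_x\|_2^2+\|u^k_x\|_4^4\big)<\infty .
\end{equation}

We make this bound uniform in $k$. Fix a small $\eta>0$. Choose $\psi=u_0*\rho_{k_0}$ such that $\|u_0*\rho_k-\psi\|_\infty\le\eta$ for all $k\ge k_0$. Then $u^{n,k}$ lies between the solutions $z^n_\pm$ of \eqref{smooth} with data $\psi\pm\eta$. Let $c$ be small depending on $\psi$, and let $n$ be large. On $[0,\tau_c]$, Proposition \ref{prp:grad}(ii) gives $|\partial_xz^n_\pm|\le C_\psi$. Lemma \ref{lem:stab} with $\tilde b=\tilde f=\tilde W=0$ shows that the primitives of $z^n_\pm$ move by at most $C_\psi c$ during this time. By interpolation, $\|z^n_\pm(t)-z^n_\pm(0)\|_\infty\le C_\psi\sqrt c\le\eta$.

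Hence $\|u^k-\psi\|_\infty\le2\eta$ on $[0,\tau_c]$. The inequality $\|g'\|_4^4\le9\|g\|_\infty^2\|g''\|_2^2$, applied to $g=u^k-\psi$, now gives
\[
\int_0^T\|u^k_x\|_4^4\le C\eta^2\int_0^T\|u^k_{xx}\|_2^2+C_\psi T+\sup_{\tau_c\le t\le T}\|u^k_x(t)\|_\infty^2\int_0^T\|u^k_x\|_2^2 .
\]
By Lemma \ref{lem:mom}, \eqref{Ltau} and \eqref{diss}, the expectation of the last term is bounded uniformly in $k$. For small $\eta$, the first term is absorbed in \eqref{H2}. Since $u^k\to u$ by Lemma \ref{lem:uni}, lower semicontinuity yields
\begin{equation}\label{H2fin}
\sup_{t\le T}\E\|u_x(t)\|_2^2+\E\int_0^T\big(\|u_{xx}\|_2^2+\|u_x\|_4^4\big)\,dt<\infty .
\end{equation}
Thus the flux and the noise coefficient in the equation for $u_x$ are square integrable. It follows that $u_x$ has continuous paths in $L^2$.
\end{proof}

\section{Asymptotic Behavior}

\subsection{Convergence Rates}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:decay}}]
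\textbf{Step 1. Distance to the random fan.} Put
\[
\Xi=1+\sup_{s\ge0}\,(1+s)^{-3/5}\|W(s)\|_\cH,\qquad\tau=C_0\,\Xi^{20}.
\]
By Fernique's theorem, $\tau$ has all moments. For each $t\ge\tau$, condition \eqref{late} holds for $W^n$ when $n$ is large. By Jensen's inequality, mollifying $u_0$ increases $m(\lambda)$ by at most $C/n$. So Propositions \ref{prp:ol} and \ref{prp:key} pass to the limit. Almost surely, for all $t\ge\tau$, we have $u_x\le4/(\alpha t)$ and \eqref{key}.

Let $\phi=u-u^W$. Since $u^W$ is nondecreasing, $\phi_x\le4/(\alpha t)$. Suppose that $|\phi(x_0)|=2\lambda+a$ with $a>0$. Integrate to the left of $x_0$ if $\phi(x_0)>0$, and to the right otherwise. This gives $\int(|\phi|-2\lambda)_+\ge\alpha ta^2/8$. So \eqref{key} implies \eqref{main} for $\lambda\ge C_2t^{-1/2}$. The case of smaller $\lambda$ follows because $m$ is nonincreasing.

\textbf{Step 2. Distance between the two fans.} Let $t\ge\tau$, $a=u^W(t,x)$ and $a'=u^r(t,x)$. If $a>a'$, then $V(t,a)\le x\le tf'(a')$. If $a<a'$, both inequalities are reversed. In either case
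\begin{equation}\label{fans}
t\,|f'(a)-f'(a')|\le|W_v(t,a)|,
\end{equation}
with equality when $a,a'\in(u_-,u_+)$. Hence
\begin{equation}\label{et}
\|u^W(t)-u^r(t)\|_\infty\le e_t:=\|W(t)\|_\cH/(\alpha t).
\end{equation}
Taking $x=V(t,a)$, we see that equality holds in \eqref{fans} for every $a\in(u_-+e_t,u_+-e_t)$. Since $e_t\to0$ and $f''$ is continuous, almost surely
\begin{equation}\label{exact}
t\,\|u^W(t)-u^r(t)\|_\infty=\max_{u_-\le v\le u_+}\frac{|W_v(t,v)|}{f''(v)}+o\big(\|W(t)\|_\cH\big).
\end{equation}

\textbf{Step 3. The rates.} By scaling, $\E e_t^q=C_qt^{-q/2}$. By the law of the iterated logarithm in a Banach space \cite{KL}, $W(t)/\sqrt{2t\ln\ln t}$ is almost surely bounded in $\cH$ as $t\to\infty$. In moment estimates the event $\{\tau>t\}$ is negligible, since $|u-u^r|\le1$ and its probability decays faster than every power of $t$.

For (i), we have $\lambda^{p-1}(|u_0-\bar u_0|-\lambda)_+\le|u_0-\bar u_0|^p$. Dominated convergence gives $m(\lambda)=o(\lambda^{1-p})$ as $\lambda\to0$. Take $\lambda=\varepsilon t^{-1/(p+1)}$ in \eqref{main} and use \eqref{et}. Since $\frac1{p+1}<\frac12$, the claim follows by letting $t\to\infty$ and then $\varepsilon\to0$.

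For (ii), take $\lambda=0$. Then $\|u-u^W\|_\infty\le C_3t^{-1/2}$ for $t\ge\tau$, with a deterministic $C_3$. This gives the moment bounds. For large $t$, the functions
\[
v\mapsto\frac{W_v(t,v)}{f''(v)\sqrt{2t\ln\ln t}}
\]
are almost surely equicontinuous. For fixed $v$, the process $W_v(\cdot,v)$ is a real Brownian motion with variance $|\sigma'(v)|^2t$. Apply the scalar law of the iterated logarithm at a countable dense set of $v$. By \eqref{exact}, the upper limit equals $\gamma$.

Finally, if $\gamma>0$, choose $v\in(u_-,u_+)$ with $|\sigma'(v)|>0$. The event $|W_v(t,v)|\ge M(C_3+1)\sqrt t$ has a positive probability independent of $t$. Remove from it the set where $\tau>t$ or $e_t\ge\min|v-u_\pm|$, whose probability tends to zero. On what remains, the equality case of \eqref{fans} gives $\|u-u^r\|_\infty\ge t^{-1/2}$.
\end{proof}

\subsection{Optimality}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
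Fix a nonzero $\varphi\in C_c^\infty(\R)$ with $0\le\varphi\le1$, and let $\varepsilon_n=2^{-n}\varepsilon$. Put
\[
a_n=\varepsilon_nt_n^{-1/(p+1)},\qquad\ell_n=na_nt_n .
\]
Here $t_n\ge n$ is chosen so large that $\vartheta(t_n)\le\varepsilon_n/n$ and $\ell_n\ge n\sqrt{t_n}$, which is possible because $p>1$. With points $x_n$ to be chosen, define
\[
\varphi_n(s,x)=\varphi\Big(\frac{x-x_n-f'(u_+)s}{\ell_n}\Big),\qquad u_0=\bar u_0+\sum_{n\ge1}a_n\varphi_n(0).
\]
Then $\|u_0-\bar u_0\|_{W^{1,p}}\le C\sum_n(n\varepsilon_n^{p+1})^{1/p}$, which is small with $\varepsilon$.

Let $z_n$ be the solution with datum $u_++a_n\varphi_n(0)$. It satisfies $0\le z_n-u_+\le a_n$. Test its equation with $\varphi_n(s)$. The motion of $\varphi_n$ cancels the linear part of $f$ at $u_+$, and so
\[
\E\Big|\langle z_n(t_n)-u_+,\varphi_n(t_n)\rangle-a_n\ell_n\!\int\varphi^2\Big|\le C\Big(\frac{a_nt_n}{\ell_n}+a_n^2t_n+a_n\sqrt{t_n}\Big)\le\frac Cn\,a_n\ell_n .
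\]
Now let $x_n$ increase so fast that Lemma \ref{lem:uni}, with $x_0=x_n$, gives
\[
\E\big\langle|u-z_n|(t_n),\varphi_n(t_n)\big\rangle\le a_n\ell_n/n\qquad\text{for all }n.
\]
This is possible because $a_n,\ell_n,t_n$ are already fixed, while $u_0-z_n(0)$ consists of $\bar u_0-u_+$ and the other bumps. Since $u^r\le u_+$, we conclude that
\[
\frac{\|u(t_n)-u^r(t_n)\|_\infty}{a_n}\ge\frac{\langle u(t_n)-u_+,\varphi_n(t_n)\rangle}{a_n\ell_n\int\varphi}\longrightarrow\frac{\int\varphi^2}{\int\varphi}>0 .
\]
The convergence holds in $L^1(\Omega)$, hence almost surely along a subsequence. As $a_nt_n^{1/(p+1)}/\vartheta(t_n)\ge n$, both assertions follow.
\end{proof}

\section{Appendix: Decay of the Derivative}

\begin{proof}[\textbf{Proof of \eqref{deriv}}]
We have $\|u^r_x\|_2^2\le C/t$. By \eqref{H2fin}, it suffices to show that $\E\|u_x(t)\|_2^2\le C/t$ for large $t$. Constants may now depend on $\|u_0-\bar u_0\|_2$.

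\textbf{Step 1. A time-dependent energy.} For $t/2\le s\le t$ and $\xi\in\R$, put
\[
\kappa(s,\xi)=\big(1+(t-s)|\xi|\big)^{-3/2},\qquad\Theta(s,\xi)=\xi^2\kappa(s,\xi).
\]
Let $\Phi_{\xi\xi}=\kappa$, with $\Phi=\Phi_\xi=0$ at $\xi=0$. Then $\Phi(t,\xi)=\xi^2/2$. Since $|\xi|^{3/2}\kappa$ increases with $|\xi|$, we have
\[
0\le\xi\Phi_\xi-\Phi\le2\Theta,\qquad0\le\Phi_s\le3|\xi|\Theta .
\]
For $s\le3t/4$ we also have $\Phi\le8|\xi|\min(|\xi|,1/t)$. By It\^o's formula, which is justified by \eqref{H2fin}, the drift of $\int\Phi(s,u_x)\,dx$ is
\[
\int\Big[\Phi_s+\kappa\Big(-bu_{xx}^2-b'u_x^2u_{xx}+\tfrac12|\sigma''|^2u_x^4\Big)-f''u_x\,(u_x\Phi_\xi-\Phi)\Big]dx .
\]
Let $\zeta(s)$ rise linearly from $0$ at $t/2$ to $1$ at $3t/4$, and equal $1$ afterwards. Multiplying the energy by $\zeta^2$, we obtain
\begin{equation}\label{Rs}
\tfrac12\E\|u_x(t)\|_2^2\le\E\int_{t/2}^t\mathcal R\,ds,\qquad\mathcal R=\zeta^2\Big(-\frac\mu2\mathcal D+CI_3+CI_4\Big)+\frac Ct\,\zeta I_2,
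\end{equation}
where
\[
\mathcal D=\int\kappa u_{xx}^2,\quad I_2=\int|u_x|\min(|u_x|,\tfrac1t),\quad I_3=\int\kappa|u_x|^3,\quad I_4=\int\kappa u_x^4 .
\]
We always have $\mathcal R\le C(1+\|u_x\|_\infty^2)\|u_x\|_2^2$. By \eqref{lip}, \eqref{diss} and the moments of $\tau$, the event $\{\tau>t/2\}$ contributes $O(1/t)$ to \eqref{Rs}.

\textbf{Step 2. Interpolation.} Assume that $\tau\le t/2$, and put $\phi=u-u^W$. Then
\[
u_x=\phi_x+u^W_x\le C/t,\qquad u^W_x\ge0,\qquad\int u_x^W\le1,\qquad\|\phi\|_\infty\le Ct^{-1/3}.
\]
In $I_2$ and $I_4$, replace one factor $u_x$ by $\phi_x+u_x^W$ and integrate the term with $\phi_x$ by parts. This gives
\[
I_2\le C\|\phi\|_2\,\mathcal D^{1/2}+t^{-1},\qquad I_4\le3\|\phi\|_\infty(I_4\mathcal D)^{1/2}+Ct^{-3}.
\]
For $I_3$, let $0<\varepsilon<1$ and define
\[
P(a,\xi)=\sign(\xi)\,\Theta(s,\xi)\max\big(-\varepsilon|\xi|^{1/2},\min(a,\varepsilon|\xi|^{1/2})\big).
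\]
Then $P_a=\sign(\xi)\Theta\,\one_{|a|<\varepsilon|\xi|^{1/2}}$ and $|P_\xi|\le3\varepsilon\kappa|\xi|^{3/2}$. On the set $\{|\phi|<\varepsilon|u_x|^{1/2}\}$ we use the identity $\int\partial_xP(\phi,u_x)\,dx=0$. On its complement we use $\Theta(s,u_x)\le\varepsilon^{-4}\Theta(s,\phi^2)$. The result is
\[
I_3\le3\varepsilon(I_3\mathcal D)^{1/2}+Ct^{-2}+\varepsilon^{-4}\int|u_x|\,\Theta(s,\phi^2).
\]
Since $|u_x|\le C/t-\phi_x$ and $\int\phi_x\Theta(s,\phi^2)\,dx=0$, the last integral is at most $Ct^{-1}\int\Theta(s,\phi^2)$. Fix $\varepsilon$ small and take $t$ large. Young's inequality then gives
\begin{equation}\label{Rb}
\mathcal R\le Ct^{-2}\big(1+\|\phi\|_2^2\big)+Ct^{-1}\int\Theta(s,\phi^2)\,dx .
\end{equation}

\textbf{Step 3. Integration in time.} Let $\mathcal N(\lambda)=\sup_{t/2\le s\le t}|\{x:|\phi(s,x)|>\lambda\}|$. By \eqref{key},
\[
\lambda\,\mathcal N(3\lambda)\le m(\lambda)+Ct^{1/2}\one_{\lambda<Ct^{-1/2}} .
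\]
Since $\int_0^\infty m=\frac12\|u_0-\bar u_0\|_2^2$, we get $\int_0^\infty\lambda\,\mathcal N\,d\lambda\le C$. Consequently $\|\phi(s)\|_2\le C$, and
\[
\int_{t/2}^t\!\int\Theta(s,\phi^2)\,dx\,ds\le\int_0^\infty\!\mathcal N(\lambda)\int_{t/2}^t4\lambda^3\kappa(s,\lambda^2)\,ds\,d\lambda\le8\int_0^\infty\lambda\,\mathcal N\,d\lambda\le C .
\]
By \eqref{Rb}, $\int_{t/2}^t\mathcal R\,ds\le C/t$ on $\{\tau\le t/2\}$. Together with \eqref{Rs}, this completes the proof.
\end{proof}

\end{document}
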